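\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Cp}{{\mathbb C_p}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbJ}{{\mathbb J}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbY}{{\mathbb Y}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\fry}{{\mathfrak y}}
\newcommand{\fsl}{{\mathfrak{sl}}}
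\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\vpi}{\varpi}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\an}{\text{\rm -an}}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Pf}{{\it Proof. }}

\begin{document}

\title[Drinfeld coverings and small subgroups]{Coadmissibility of functions on Drinfeld coverings over small subgroups of $\GL(n,L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite extension of $\Qp$. For every covering in Drinfeld's tower over the $p$-adic upper half plane, we determine the compact subgroups $H\subset\GL_2(L)$ over whose distribution algebra the global functions are coadmissible. They are the subgroups all of whose orbits on $\bbP^1(L)$ are open. Over an elliptic torus, with the central character fixed, each cuspidal multiplicity space is projective of rank two. In arbitrary dimension we show that coadmissibility over $H$ is equivalent to coadmissibility over $\GL_n(\fro_L)$ together with the openness of all $H$-orbits on the flag variety, and we classify the subgroups with the latter property.
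\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite extension $L$ of $\Qp$, write $\fro$ for its valuation ring, and let $(\Sigma_m)_m$ be Drinfeld's tower over the $p$-adic upper half plane. Patel, Schmidt and Strauch proved that $\cO(\Sigma_1)$ is a coadmissible module over the distribution algebra of $\GL_2(\fro)$ \cite[7.2.1]{PSS}. Dospinescu and Le Bras obtained the same statement for all $m$ when $L=\Qp$ \cite{DL}. Ardakov and Wadsley treated abelian coverings and determined the lengths of the resulting modules \cite{AW}. Qiu and Su settled the case of arbitrary $m$ and $L$, using the completed cohomology of unitary Shimura curves \cite[sec. 6.2]{QS}. In each of these theorems the group contains an open subgroup of $\SL_2(L)$. We show that far smaller groups suffice, and we find all of them: {\it for every $m$ and every compact subgroup $H\subset\GL_2(L)$, the space $\cO(\Sigma_m)$ is coadmissible over $D(H,K)$ if and only if all orbits of $H$ on $\bbP^1(L)$ are open.} In particular it is coadmissible over the commutative distribution algebra of a one-dimensional elliptic torus.

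Section \ref{spaces} introduces the Drinfeld spaces for $\GL_n(L)$ and translates coadmissibility into a support condition on analytic functionals. In section \ref{transversal} we study the compact subgroups of $\GL_n(L)$ all of whose orbits on complete flags are open. We call them {\it transversal}. Modulo scalars, their Lie algebras are $\fsl_n(L)$, the orthogonal algebras of anisotropic quadratic forms (so $n\le4$), and, for $n=2$, the anisotropic forms of $\fsl_2$ over subfields of index two in $L$.

Section \ref{comparison} contains the main technical result, which holds for every equivariant vector bundle in every dimension. A functional on the global sections which is analytic for a transversal subgroup is analytic for the whole group, and the radius of analyticity shrinks only by a fixed factor.

In section \ref{torus} we take $n=2$ and restrict to an elliptic torus $T$. We prove coadmissibility over $T$ directly, without using the four papers quoted above. The substantial input is the description of $H^1_\dR(\Sigma_m)$ by Colmez, Dospinescu and Nizio\l{} \cite{CDN}. We then determine the module structure: {\it $\cO(\Sigma_m)$ is the direct sum of the locally constant functions and a finitely generated projective module, and each cuspidal multiplicity space has rank two} over the factor of the distribution algebra given by its central character.

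These results are combined in section \ref{main}. For every $n$ and $m$, the sections of a homogeneous bundle over $\Sigma_m$ are coadmissible over $D(H,K)$ if and only if $H$ is transversal and they are coadmissible over $D(\GL_n(\fro),K)$. The last condition holds if $n=2$ or $m=0$, so in these cases the answer is complete. We do not prove that condition when $n\ge3$ and $m\ge1$; for its status see the introduction of \cite{LSW}.

Several of our ideas have precedents. Ardakov and Wadsley observe in the introduction of \cite{AW} that their local coadmissibility theorem, for torsion line bundles over the unit disc, needs only an open group of translations. This is the closest result to ours that we know. The model for the orbit criterion is Harish-Chandra's admissibility theorem for real groups, and its extension to smaller compact subgroups by Kobayashi \cite{Ko}. For smooth representations the restriction to a torus is described by the theorem of Tunnell and Saito \cite{Tu,Sa}. Chen and Wang study it homologically for mod $p$ and $p$-adic representations \cite{CW}. The \v{C}ech resolution along the building in section \ref{comparison} is of the kind used, following Fargues, by Li, Su and Wu \cite{LSW}.

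{\it Notation.} We fix a uniformizer $\vpi$ of $L$ and an integer $n\ge2$. We put $G=\GL_n(L)$, $G_0=\GL_n(\fro)$, $\frg=M_n(L)$, $\frg_0=M_n(\fro)$, and $G_k=\exp(p^k\frg_0)$ for $k\ge2$. The coefficient field $K$ is a sufficiently large finite extension of $\hat L^{\rm nr}$. A compact subgroup $H\subset G$ is a Lie group over $\Qp$. We write $\frh\subset\frg$ for its Lie algebra, $\frh_0=\frh\cap\frg_0$, and $H_k=\exp(p^k\frh_0)$, which is an open subgroup of $H$ for large $k$. By $D(H,K)$ we mean the algebra of locally $\Qp$-analytic distributions. If $H$ is locally $L$-analytic, $D_L(H,K)$ denotes its quotient of locally $L$-analytic distributions. A $D_L(H,K)$-module is coadmissible over one of these algebras if and only if it is so over the other \cite[3.7, 3.8, 5.1]{ST3}.

\section{Drinfeld spaces and analytic functionals}\label{spaces}

\subsection{Equivariant bundles}

\begin{para} {\it The affinoids $\cH(R)$ and $\cH(\sigma)$.}
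Let $\cH\subset\bbP^{n-1}_K$ be the complement of the $L$-rational hyperplanes, and let $r:\cH\to|\cB|$ be its reduction map to the Bruhat--Tits building. Let $v_0$ be the vertex of the lattice $\fro^n$. For an integer $R\ge1$, let $\cB_R$ be the finite subcomplex spanned by the lattices between $\vpi^R\fro^n$ and $\fro^n$. The sets $\cH(R)=r^{-1}(|\cB_R|)$, and $\cH(\sigma)=r^{-1}(\sigma)$ for a closed simplex $\sigma$, are affinoid. The $\cH(R)$ are $G_0$-stable and form a Stein exhaustion of $\cH$, cf. \cite[\S1]{SS}, \cite{ST2}.
\end{para}

\begin{para} {\it The spaces $V_R$ and $V$.}
An {\it equivariant bundle} is a $G$-equivariant vector bundle $\cF$ on $\cH$ such that the stabilizer of each affinoid open $U$, which is an open subgroup, acts continuously on $\cF(U)$. Restrictions of homogeneous algebraic vector bundles on $\bbP^{n-1}$ are examples; we call these {\it homogeneous}. Given $\cF$, put
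$$V(U)=\cF(U)',\qquad V_R=V(\cH(R)),\qquad V_\sigma=V(\cH(\sigma)),\qquad V=\cF(\cH)'_b .$$
The maps $V_R\to V_{R+1}$ are injective and are norm limits of maps of finite rank. The space $V=\varinjlim_RV_R$ is of compact type.

Since $K$ is discretely valued, exact complexes of Banach spaces split \cite[\S10]{NFA}. They therefore stay exact under duality and completed tensor products.
\end{para}

\begin{para} {\it The coverings $\Sigma_m$.}
Let $D$ be the central division algebra over $L$ of invariant $1/n$, with maximal order $O_D$ and uniformizer $\vpi_D$. Let $\Sigma_m$ be the $m$-th space in Drinfeld's tower \cite{Dr}, taken with quasi-isogenies of all heights and divided by $\vpi^\bbZ$. There is a $G$-equivariant finite \'etale Galois covering $f:\Sigma_m\to\cH$ with group
$$\Gamma=D^\times/\vpi^\bbZ(1+\vpi_D^mO_D),$$
where $1+\vpi_D^0O_D$ means $O_D^\times$. The actions of $G$ and $\Gamma$ commute, and the center of $G$ acts through the center of $D^\times$. The covering considered in \cite{PSS} is open and closed in our $\Sigma_1$. The sheaf $f_*\cO_{\Sigma_m}$ is an equivariant bundle, cf. \cite{DL,LSW}.

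We take $K$ so large that the irreducible representations $\rho$ of $\Gamma$ and the geometric connected components of $\Sigma_m$ are defined over $K$. For a $\Gamma$-module $M$ we put $M_\rho={\rm Hom}_\Gamma(\rho,M)$.
\end{para}

We say that a $\Zp$-submodule $\frp\subset p^2\frg_0$ {\it acts analytically} on $V(U)$ if, for some norm defining the topology, every $X\in\frp$ acts with norm at most $|p|^2$, and $\exp X$ stabilizes $U$ and acts as $\sum_iX^i/i!$.

\begin{lemma}\label{analytic}
For every affinoid open $U\subset\cH$, the $\Qp$-Lie algebra $\frg$ acts on $V(U)$ by bounded operators, and $p^k\frg_0$ acts analytically for large $k$.
\end{lemma}

\Pf Give $\cO(U)$ the residue norm attached to affinoid generators $x_i$, and give $\cF(U)$ the quotient norm attached to module generators $s_j$. If $g$ moves each $x_i$ and each $s_j$ by at most $\varepsilon<1$, then $\|g-1\|\le\varepsilon$ on $\cF(U)$. So the action on $\cF(U)$, and hence on $V(U)$, is continuous for the operator norm. A continuous homomorphism from a $p$-adic Lie group to the units of a Banach algebra is locally $\Qp$-analytic: expand it by the binomial series in coordinates of the second kind. Near the identity it therefore commutes with the exponential maps. \qed

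\subsection{A criterion for coadmissibility}

We call $\cF$ {\it $H$-admissible} if $\cF(\cH)$ is a coadmissible $D(H,K)$-module. This property is unchanged when $H$ is replaced by an open subgroup, so we may assume $H\subset G_0$.

\begin{para}\label{emerton} {\it Analytic vectors.}
Let $F$ be $\Qp$ or $L$, and suppose that $H$ and its action on $V$ are locally $F$-analytic. An analytic open subgroup $J\subset H$ is the group of $F$-points of an affinoid group $\bbJ$ whose underlying space is a closed polydisc. Let $(V_R)_{J\an}$ be the Banach space of those $v\in V_R$ whose orbit map $o_v$ belongs to $\cO(\bbJ)\hot V_R$, and put $V_{J\an}=\varinjlim_R(V_R)_{J\an}$.

We use Emerton's theorem \cite[6.1.1, 6.1.20]{Em}: the dual of $V$ is coadmissible for $H$ if and only if, for every $J$, there is an equivariant closed embedding of $V_{J\an}$ into a finite direct sum of copies of $\cO(\bbJ_K)$.
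\end{para}

\begin{prop}\label{criterion}
In this situation, $\cF$ is $H$-admissible if and only if for every $J$ there is an $R$ with $V_{J\an}\subset V_R$. It suffices to check this on a cofinal family of subgroups $J$.
\end{prop}

\Pf The last assertion holds because $V_{J\an}$ grows when $J$ shrinks. If $\cF$ is $H$-admissible, then $V_{J\an}$ is a Banach space mapping continuously to $V$, so its image lies in some $V_R$.

The converse is the argument of Cartan, Serre and Kiehl. Suppose that $V_{J\an}\subset V_R$, and let $R'\ge R$. The map $(V_{R'})_{J\an}\to V_R$ is continuous by the closed graph theorem. Every vector of its source is $J$-analytic in that Banach space \cite[sec. 3.3]{Em}, so the image lies in $(V_R)_{J\an}$. Thus $(V_R)_{J\an}=(V_{R'})_{J\an}=V_{J\an}$, with equivalent norms.

Let $\iota:V_R\to V_{R+1}$ be the inclusion. There is a constant $C$ with $\|o_v\|\le C\|(1\otimes\iota)o_v\|$ for all $v\in V_{J\an}$. Choose $\phi:V_R\to V_{R+1}$ of finite rank with $\|\iota-\phi\|<1/C$. Then $\|o_v\|\le C\|(1\otimes\phi)o_v\|$. Hence $v\mapsto(1\otimes\phi)o_v$ is an equivariant closed embedding into $\cO(\bbJ_K)\otimes_K{\rm im}(\phi)$. \qed

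\begin{cor}\label{formal}
(i) If $\cF$ is $H$-admissible, then it is $G_0$-admissible, and $V^J$ is finite-dimensional for every open subgroup $J\subset H$.

(ii) Let $\cE\neq0$ be homogeneous. Then $\cF$ is $H$-admissible if and only if $\cF\otimes\cE$ is.
\end{cor}

\Pf (i) The first claim follows from \ref{criterion} and the inclusion $V_{G_k\an}\subset V_{H_k\an}$. For the second, take invariants in the embedding of \ref{emerton}.

(ii) Since $\cH$ is Stein, $H$-admissibility passes to equivariant subbundles and quotient bundles \cite[3.6]{ST3}. It is preserved by tensoring with a finite-dimensional algebraic representation $W$ \cite[6.1.5]{Em}. Now $\cO(1)$ is a quotient, and $\cO(-1)$ a subbundle, of a bundle $\cO\otimes W$. So the property passes from $\cF$ to all $\cF\otimes\cO(a)$. It then passes to $\cF\otimes\cE$, because $\cE$ is a quotient of some $\cO(a)\otimes W$. Conversely, $\cF$ is a direct summand of $\cF\otimes\cE\otimes\cE^\vee$. \qed

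\section{Transversal subgroups}\label{transversal}

\subsection{The orbit condition}

A compact subgroup $H\subset G$, or its Lie algebra, is {\it transversal} if all orbits of $H$ on the set of complete flags in $L^n$ are open. The letter $\frb$ always denotes the stabilizer in $\frg$ of such a flag. Orthogonal complements refer to the form ${\rm Tr}_{L/\Qp}{\rm tr}(XY)$.

\begin{lemma}\label{equiv}
The following are equivalent:

(a) $H$ is transversal;

(b) $\frh+\frb=\frg$ for all $\frb$;

(c) $\frh^\perp$ contains no non-zero nilpotent matrix;

(d) there is an integer $c\ge0$ with $p^c\frg_0\subset\frh_0+\frb$ for all $\frb$.
\end{lemma}

\Pf An orbit map has constant rank, so (a) and (b) are equivalent. The space $\frb^\perp$ is the nilradical of $\frb$, and every nilpotent matrix lies in such a nilradical. So (b) and (c) are equivalent. Clearly (d) implies (b).

Assume (b). For a given $\frb$ there is a $c$ with $p^c\frg_0\subset\frh_0+(\frb\cap\frg_0)$. If $\frb'=g\frb g^{-1}$ with $g\in G_{c+2}$, then $p^c\frg_0\subset\frh_0+\frb'+p^{c+1}\frg_0$. Iterating gives $p^c\frg_0\subset\frh_0+\frb'$. The set of flags is compact, so (d) follows. \qed

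The next lemma is the reason why transversality is necessary.

\begin{lemma}\label{smooth}
Let $\pi$ be the smooth Steinberg representation of $G$ or, if $n=2$, any infinite-dimensional irreducible smooth representation over $\Cp$. If $\pi^J$ is finite-dimensional for all open $J\subset H$, then $H$ is transversal.
\end{lemma}

\Pf Suppose that the orbit of a flag $x$ is not open. Choose a compact open neighborhood $U$ of $x$ inside a big Bruhat cell, and an open subgroup $J\subset H$ stabilizing $U$. The $J$-orbits in $U$ are closed and not all open, so there are infinitely many of them. Thus $C^\infty(U)^J$ is infinite-dimensional. Extension by zero embeds $C^\infty(U)$ into the Steinberg representation \cite[\S3]{BS}, which settles that case.

For $n=2$ and large $k$, Casselman's theorem \cite[Thm. 1]{Ca} implies that the restrictions of $\pi$ and of $C^\infty(\bbP^1(L))$ to $G_k$ are isomorphic after removing finite-dimensional summands. Taking $J\subset G_k$, we conclude in the same way. \qed

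\subsection{Classification}

\begin{prop}\label{list}
Let $\frs$ be the image of $\frh$ under the projection $\frg\to\fsl_n(L)$ along the scalars. Then $H$ is transversal if and only if one of the following holds:

(a) $\frs=\fsl_n(L)$;

(b) $\frs=\fso(q)$ for an anisotropic quadratic form $q$ on $L^n$, in which case $n\le4$;

(c) $n=2$, and $\frs$ is the space of trace zero elements in a quaternion division algebra $\Delta\subset M_2(L)$ over a subfield $L_0$ with $[L:L_0]=2$.
\end{prop}

\Pf We may replace $\frh$ by $\frs$, since every $\frb$ contains the scalars. Put $\fm=\frs^\perp\cap\fsl_n(L)$. We use Kneser's theorem that a simple Lie algebra over a $p$-adic field without non-zero nilpotent elements is $\fsl_1$ of a division algebra \cite[Thm. 6.5]{PR}.

{\it Step 1: the listed algebras.} Let $\frs=\fso(q)$ with $q$ non-degenerate. Then $\fm$ consists of the self-adjoint matrices of trace zero. An isotropic vector $v$ gives the nilpotent element $u\mapsto(u,v)v$ of $\fm$. Conversely, a non-zero nilpotent self-adjoint matrix has a non-zero power of square zero, whose image is isotropic. So $\fso(q)$ is transversal exactly when $q$ is anisotropic. In case (c) we have $\fm=\theta\frs$, where $\theta\neq0$ and ${\rm Tr}_{L/L_0}\theta=0$. This space contains no non-zero nilpotent matrix.

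From now on $\frs$ is transversal and different from $\fsl_n(L)$. By \ref{equiv}(b),
\begin{equation}\label{dimension}
\dim_\Qp\frs\ \ge\ [L:\Qp]\,n(n-1)/2 .
\end{equation}

{\it Step 2: $\frs$ is an $L$-subspace.} All orbits on Grassmannians are open, so $\frs$ acts irreducibly on $L^n$. If $n=2$, this forces $\frs=LX$ with $X$ invertible, and $LX=\fso(q)$ for $q(v)=\det(v,Xv)$.

Let $n\ge3$. Suppose that the commutant of $\frs$ contains a field $E$ of degree $e>1$ over $L$. If $e<n$, the $E$-lines form a non-empty, stable, nowhere dense subset of a Grassmannian, which is impossible. If $e=n$, then $\frs\subset E$ has $L$-dimension at most $n-1$, contradicting (\ref{dimension}). So $\frs$ acts absolutely irreducibly, and is therefore semisimple.

It follows that $\fsl_n(L)=\frs\oplus\fm$. The Lie algebra generated by $\fm$ is a non-zero ideal, hence all of $\fsl_n(L)$. A non-zero nilpotent $X\in\frs$ could therefore not centralize $\fm$. We would find $Y\in\fm$ with $[X,Y]\neq0$ and $[X,[X,Y]]=0$. By Jacobson's lemma $[X,Y]\in\fm$ would be nilpotent, contradicting \ref{equiv}(c). So $\frs$ has no non-zero nilpotent elements, and $\frs\otimes_L\overline L$ is a product of algebras $\fsl_a$.

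If there are several factors, then $n=n_1n_2$ with $n_i\ge2$, and
$$\dim_L\frs\le n_1^2+n_2^2-2\le n^2/4+2 .$$
By (\ref{dimension}) we get $n=4$ and $\frs\otimes\overline L=\fso_4$. If there is one factor $\fsl_a$, then $n>a$. We then have $n\ge3$ for $a=2$, $n\ge6$ for $a=3$, and $n\ge a(a-1)/2$ for $a\ge4$. The inequality $a^2-1\ge n(n-1)/2$ leaves only $(a,n)=(2,3)$ and $(4,6)$.

In all cases $\frs\otimes\overline L$ is the orthogonal algebra of a non-degenerate form. The invariant forms make up a line defined over $L$, so $\frs=\fso(q)$. By step 1, $q$ is anisotropic.

{\it Step 3: the general case.} Step 2 applies to the span $L\frs$. If $L\frs=\fso(q)$, then $\frs=L\frs$ by (\ref{dimension}). Otherwise $L\frs=\fsl_n(L)$. Every non-zero ideal of $\frs$ then spans $\fsl_n(L)$, so $\frs$ is simple.

Let $L_0$ be its centroid, and write $L_0\otimes_\Qp L=\prod L_i$. One of the simple factors $\frs\otimes_{L_0}L_i$ of $\frs\otimes_\Qp L$ maps isomorphically onto $\fsl_n(L)$. Comparing centroids gives $L_i=L$. Thus $L_0\subset L$, and $\frs$ is an $L_0$-form of $\fsl_n(L)$, with $e=[L:L_0]>1$.

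The form ${\rm tr}(XY)$ is $L_0$-valued on $\frs$. Hence $\theta\frs\subset\fm$ whenever ${\rm Tr}_{L/L_0}\theta=0$, and $\frs$ has no non-zero nilpotent elements. So $\frs=\fsl_1(\Delta)$ for a central division algebra $\Delta$ of degree $n$ over $L_0$ which is split by $L$. In particular $n$ divides $e$. On the other hand, (\ref{dimension}) reads $en\le2(n+1)$. This forces $n=e=2$. \qed

\section{Comparison of analytic vectors}\label{comparison}

In this section $\cF$ is any equivariant bundle, and all groups are regarded as analytic groups over $\Qp$.

\subsection{De Rham complexes of wide open groups}

\begin{para}
Call a $\Zp$-submodule $\fra\subset p^2\frg_0$ {\it small} if $[\fra,\fra]\subset p^2\fra$. In the coordinates given by a basis of $\fra$, the Campbell--Hausdorff series has coefficients in $\Zp$ which tend to zero \cite[ch. 6, 9]{DDMS}. It makes the closed unit polydisc an affinoid group with group of points $\exp\fra$. The open unit polydisc is a subgroup $\bbG(\fra)^\circ$ with group of points $\exp(p\fra)$.

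Let $W$ be a Banach space on which $\frg$ acts by bounded operators. We write $\DR(\fra,W)$ for the de Rham complex $\Omega^\bullet(\bbG(\fra)^\circ)\hot W$ of the integrable connection
$$\nabla=d-dg\,g^{-1},$$
and $H^i(\fra,W)$ for its cohomology. Suppose that $j\in\exp(p\fra)$ acts on $W$ compatibly with the adjoint action on $\frg$. Then $j$ acts on this complex by $(jF)(g)=jF(j^{-1}g)$.
\end{para}

\begin{lemma}\label{homotopy}
Let $\frp\subset\fra$ be small, and suppose that $\frp$ acts analytically on $W=V(U)$.

(i) The group $\exp(p\frp)$ acts trivially on $H^i(\fra,W)$.

(ii) Suppose that $\fra=\frp\oplus\fry$ as $\Zp$-modules, and let $\bbY\subset\bbG(\fra)^\circ$ be the linear subpolydisc given by $\fry$. Then multiplication $\bbG(\frp)^\circ\times\bbY\to\bbG(\fra)^\circ$ is an isomorphism, and restriction $\DR(\fra,W)\to\Omega^\bullet(\bbY)\hot W$ is a quasi-isomorphism.
\end{lemma}

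\Pf The exponential series defines a rigid analytic function $\alpha$ on $\bbG(\frp)^\circ$ with values in the invertible operators on $W$. It satisfies $d\alpha\,\alpha^{-1}=db\,b^{-1}$ and $\alpha(b)X\alpha(b)^{-1}=\Ad(b)X$ for $X\in\frg$, since these are formal identities.

Let $\bbY$ be any linear subpolydisc of $\bbG(\fra)^\circ$, and let $\mu(b,y)=by$ on $\bbG(\frp)^\circ\times\bbY$. Then
$$\mu^*(dg\,g^{-1})=db\,b^{-1}+\Ad(b)(dy\,y^{-1}).$$
So multiplication by $\alpha(b)^{-1}$ transforms $\mu^*\nabla$ into ${\rm pr}_2^*(\nabla|_\bbY)$. For the latter connection ${\rm pr}_2^*$ is a quasi-isomorphism by the Poincar\'e lemma, because termwise integration converges on an open polydisc. For every rational point $b$, restriction to $\{b\}\times\bbY$ induces the inverse of ${\rm pr}_2^*$ on cohomology.

(i) Take $\bbY=\bbG(\fra)^\circ$. The composite of $\alpha^{-1}\mu^*$ with restriction to $\{b\}\times\bbY$ is the action of $b^{-1}$. On cohomology it does not depend on $b$.

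(ii) Here $\mu$ is given by power series over $\Zp$, without constant term and with invertible linear part. So it is an isomorphism. Now restrict to $\{1\}\times\bbY$. \qed

\subsection{The comparison theorem}

\begin{thm}\label{compare}
Let $H$ be transversal, and let $c$ be as in \ref{equiv}(d). There is $k_0$ such that for all $k\ge k_0$ and all $R$
$$(V_R)_{H_k\an}\ \subset\ (V_R)_{G_{k+c+1}\an}.$$
\end{thm}

\Pf {\it Step 1: a Borel subalgebra for each vertex.} Choose $k_0\ge2$ such that $H_{k_0}\subset H$ and such that $p^{k_0}\frg_0$ acts analytically on $V_\sigma$ for the finitely many $\sigma$ containing $v_0$.

Any vertex can be written $v=gav_0$ with $g\in G_0$ and $a={\rm diag}(\vpi^{a_1},\dots,\vpi^{a_n})$, where $a_1\le\dots\le a_n$. The lattice $a\frg_0a^{-1}$ contains all integral upper triangular matrices. Let $\frb_v$ be the conjugate by $g$ of the upper triangular subalgebra. Conjugating by $ga$, we see that $p^{k_0}(\frg_0\cap\frb_v)$ acts analytically on $V_\sigma$ for every $\sigma$ containing $v$. Moreover, its exponential fixes all these simplices.

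{\it Step 2: one simplex.} Fix $k\ge k_0$ and put
$$\fra'=p^k\frh_0,\qquad\fra=\fra'+p^{k+c}\frg_0,\qquad J'=\exp(p\fra'),\qquad J=\exp(p\fra).$$
Both lattices are small. For a vertex $v$, so are $\frp_v=\fra\cap\frb_v$ and $\frp'_v=\fra'\cap\frb_v$. By the choice of $c$ we have $\fra=\fra'+\frp_v$. Since $\frp'_v$ is saturated in $\fra'$, we can write $\fra'=\frp'_v\oplus\fry$. Then also $\fra=\frp_v\oplus\fry$.

Apply \ref{homotopy}(ii) to these two decompositions, which have the same $\bbY$. For every $\sigma$ containing $v$ we find that the restriction map
\begin{equation}\label{qis}
\DR(\fra,V_\sigma)\lra\DR(\fra',V_\sigma)
\end{equation}
is a quasi-isomorphism. We also find that $J=P_vJ'=J'P_v$, where $P_v=\exp(p\frp_v)$.

{\it Step 3: gluing.} Cover $\cH(R)$ by the $\cH(\sigma)$ with $\sigma\subset|\cB_R|$. By Tate's acyclicity theorem, the dual of the \v{C}ech complex is an exact sequence of Banach spaces
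$$\cdots\lra C_1\lra C_0\lra V_R\lra0,\qquad C_i=\bigoplus_{(\sigma_0,\dots,\sigma_i)}V_{\sigma_0\cap\dots\cap\sigma_i}.$$
The sums are finite, and the maps commute with $\frg$ and $G_0$. The functors $\DR(\fra,-)$ and $\DR(\fra',-)$ are exact and have bounded length. So (\ref{qis}) implies that restriction is a $J'$-equivariant isomorphism
\begin{equation}\label{H0}
H^0(\fra,V_R)\stackrel{\simeq}{\lra}H^0(\fra',V_R).
\end{equation}

{\it Step 4: invariants.} By \ref{analytic} and \ref{homotopy}(i), the group $J$ acts on $H^0(\fra,V_R)$ and on all $H^l(\fra,C_i)$ through a finite quotient. Let $e_J$, $e_{J'}$ and $e_{P_v}$ be the averaging idempotents in the group algebra of this quotient. Since $J=J'P_v$, we have $e_J=e_{J'}e_{P_v}$.

Consider the summand of $H^l(\fra,C_i)$ indexed by $(\sigma_0,\dots,\sigma_i)$, and choose a vertex $v$ common to these simplices. By step 1 and \ref{homotopy}(i), the group $P_v$ preserves this summand and acts trivially on it. So the idempotent $e_{J'}-e_J$ kills it. Hence $e_{J'}-e_J$ kills every $H^l(\fra,C_i)$.

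By the spectral sequence of the double complex $\DR(\fra,C_\bullet)$, the space $H^0(\fra,V_R)$ has a finite filtration whose graded pieces are subquotients of these groups. It is therefore killed by $e_{J'}-e_J$ as well. In other words, its $J'$-invariant elements are $J$-invariant.

{\it Step 5: conclusion.} Let $u\in(V_R)_{H_k\an}$. The restriction of $o_u$ to $\bbG(\fra')^\circ$ is a $J'$-invariant element of $H^0(\fra',V_R)$. By (\ref{H0}) it extends to a $J'$-invariant element $F\in H^0(\fra,V_R)$. By step 4, $F$ is $J$-invariant. Thus $F(j)=jF(1)=ju$ for all $j\in J$. Since $p^{k+c+1}\frg_0\subset p\fra$, the vector $u$ is $G_{k+c+1}$-analytic. \qed

\begin{cor}\label{GtoH}
If $H$ is transversal, an equivariant bundle is $H$-admissible if and only if it is $G_0$-admissible.
\end{cor}

\Pf Combine \ref{compare} with \ref{criterion} and \ref{formal}(i). \qed

\section{Restriction to an elliptic torus}\label{torus}

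Throughout this section $n=2$, $\Sigma=\Sigma_m$ and $\cF=f_*\cO_\Sigma$, so that $V=\cO(\Sigma)'_b$. An element of $\frg$ acts on $\cO_\Sigma$ by the unique lift of its vector field on $\cH$. This action is $L$-linear in $\frg$, so $V$ is locally $L$-analytic.

\subsection{The torus and its vector field}

\begin{para}
Let $E\subset M_2(L)$ be a quadratic field extension of $L$, and fix an $L$-embedding $E\subset K$. The group
$$T=E^\times/\vpi^\bbZ(1+\vpi^{m+1}\fro)$$
acts on $\Sigma$. It is compact, commutative, and of dimension one over $L$. Choose $\delta\neq0$ of trace zero in $E\cap\frg_0$, and put $t_a=\exp(a\delta)$. For $k\ge2$ the groups $T_k=\{t_a\mid a\in p^k\fro\}\subset G_0$ embed into $T$. They form a cofinal family of $L$-analytic open subgroups.

Identify $\bbP^1(L)$ with $E^\times/L^\times$. The function $y\mapsto\bar y/y$ extends to a coordinate $w$ on $\bbP^1_K$, which identifies $\bbP^1(L)$ with the group $E^1$ of elements of norm one. We have $t_a\cdot w=\exp(2a\delta)w$. So the element $\delta\in\frg$ acts as the vector field
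$$\xi=2\delta\,w\partial_w .$$
Its zeros $w=0,\infty$ are simple and lie in $\cH$. Let $S\subset\Sigma$ be their preimage.

Contraction with $\xi$ gives a $T$-equivariant exact sequence
\begin{equation}\label{contraction}
0\lra\Omega^1(\Sigma)\stackrel{\iota_\xi}{\lra}\cO(\Sigma)\lra\cO(S)\lra0,
\end{equation}
and $\xi=\iota_\xi\circ d$. On a smooth Stein space, $d$ has closed image \cite[Cor. 3.2]{GK}. Dualizing the cokernel of $\xi$, we obtain an exact sequence of smooth $T$-representations
\begin{equation}\label{kernel}
0\lra\cO(S)'\lra V^{\xi=0}\lra H^1_\dR(\Sigma)'\lra0 .
\end{equation}
\end{para}

\begin{para}\label{inputs} {\it Two facts about smooth representations.}
For an irreducible representation $\rho$ of $\Gamma$, let $\pi_\rho$ be the continuous dual of $H^1_\dR(\Sigma)_\rho$.

(a) The group $\Gamma^{\rm ab}$ acts simply transitively on $\pi_0(\Sigma)$ \cite[0.1]{CDN}. So if $\dim\rho=1$, then $\pi_\rho$ is a twist of the Steinberg representation. If $\dim\rho>1$, then $H^0_\dR(\Sigma)_\rho=0$, and $\pi_\rho\otimes_K\Cp$ is the sum of two copies of an irreducible supercuspidal representation \cite[Thm. 0.4]{CDN}. In the latter case we call $\rho$ {\it cuspidal}.

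(b) Let $\pi$ be an infinite-dimensional irreducible smooth representation of $G$ over $\Cp$. Each smooth character of $E^\times$ which extends the central character of $\pi$ occurs in $\pi$ at most once, and all but finitely many of them occur \cite{Tu,Sa}.

In view of (\ref{kernel}), it follows that $V^{T_k}$ is finite-dimensional for every $k$.
\end{para}

\subsection{Coadmissibility over the torus}

Fix $k\ge2$ and topological generators $\gamma_1,\dots,\gamma_l$ of $T_k$.

\begin{lemma}\label{almost}
For every $R$ there is $R_1\ge R$ with the following property. If $u\in V$ satisfies $\xi u\in V_R$ and $(\gamma_j-1)u\in V_R$ for all $j$, then $u\in V_{R_1}$.
\end{lemma}

\Pf Let $N$ be the space of all such $u$. It suffices to show that the image of $N$ in $V/V_{R+1}$ is finite-dimensional.

Let $X\subset\Sigma$ be the preimage of the open ball of radius $R+1$ about $v_0$. It is a Stein space lying between $f^{-1}\cH(R)$ and $f^{-1}\cH(R+1)$. The operator $\xi=\iota_\xi d$ on $\cO(X)$ has closed image and finite-dimensional kernel. Let $N_0\subset N$ consist of the $u$ for which $\xi u\in V_R$ vanishes on this kernel. Then $N_0$ has finite codimension in $N$.

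Let $u\in N_0$. The open mapping and Hahn--Banach theorems give $u'\in\cO(X)'$ with $\xi u'=\xi u$. We regard $u'$ as an element of $V_{R+1}$. The difference $u-u'$ is killed by $\xi$, so it is fixed by an open subgroup of $T_k$. Modulo $V_{R+1}$ it is fixed by the dense subgroup generated by the $\gamma_j$. It is therefore congruent modulo $V_{R+1}$ to its average over $T_k$. Thus $N_0\subset V^{T_k}+V_{R+1}$, and we conclude by \ref{inputs}. \qed

\begin{thm}\label{Tadm}
The space $\cO(\Sigma)$ is a coadmissible $D_L(T,K)$-module.
\end{thm}

\Pf By \ref{criterion} we must show that $V_{T_k\an}$ lies in a single $V_{R_1}$. Near $\bbP^1(L)$ the torus acts by translations in a suitable coordinate. We use this coordinate to turn analytic vectors into vectors satisfying the hypothesis of \ref{almost}.

{\it Step 1: the coordinate.} Let $\zeta$ run through representatives for the finite group $E^1/\exp(2\delta p^k\fro)$, and consider the discs
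$$\{\,w=\zeta\exp(2\delta x)\mid\ |x|\le|p^k|\,\}.$$
They are disjoint. Indeed, if $\exp(2\delta x)\in E^1$, then $2\delta x$ is an element of $E$ of trace zero, so $x\in L$. They are $T_k$-stable and cover $\bbP^1(L)$. On their union, $x$ is a rigid function with
$$|x|\le|p^k|,\qquad t_a\cdot x=x+a,\qquad\xi x=1 .$$
Choose $R$ such that this union contains every point whose reduction has distance at least $R$ from $v_0$. Let $R_1$ be as in \ref{almost}.

{\it Step 2: the substitution.} For $R'\ge R$, let $U_{R'}\subset\cH$ be the affinoid of points whose reduction has distance between $R$ and $R'$ from $v_0$. Then $\cH(R')=\cH(R)\cup U_{R'}$, and the intersection of these two affinoids is $U_R$. Put $A=K\langle p^{-k}s\rangle$. The Mayer--Vietoris sequence gives an identification of abstract vector spaces
$$Q_{R'}:=(A\hot V_{R'})/(A\hot V_R)={\rm coker}\big(A\hot V(U_R)\to A\hot V(U_{R'})\big).$$
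These spaces increase with $R'$.

The space $V(U_{R'})$ is a Banach $\cO(U_{R'})$-module, and $p^{-k}x$ is power-bounded. So the substitution
$$\tau\Big(\sum_is^iu_i\Big)=\sum_i(s-x)^iu_i$$
is an automorphism of $A\hot V(U_{R'})$. It induces compatible automorphisms of the $Q_{R'}$.

Let $T_k$ and $\xi$ act on the coefficients only, and put $(\lambda_aF)(s)=F(s-a)$. For $u\in V(U_{R'})$ we have $t_a(xu)=(x+a)t_au$ and $\xi(xu)=x\xi u+u$. Hence
\begin{equation}\label{untwist}
t_a\,\tau=\tau\,\lambda_a\,t_a,\qquad\xi\,\tau=\tau\,(\xi-\partial_s).
\end{equation}

{\it Step 3: analytic vectors.} Let $v\in(V_{R'})_{T_k\an}$, where $R'\ge R_1$. Its orbit map is the element $o_v\in A\hot V_{R'}$ with $o_v(a)=t_av$. It satisfies $\lambda_at_ao_v=o_v$ and $\xi o_v=\partial_so_v$. By (\ref{untwist}), the class $\tau[o_v]\in Q_{R'}$ is fixed by $T_k$ and killed by $\xi$.

Represent this class by $\sum_i(p^{-k}s)^iu_i$, where $u_i\to0$ in $V_{R'}$. Then $(\xi u_i)_i$ and $((\gamma_j-1)u_i)_i$ are null sequences in $V_R$. So $u_i\to0$ in the Banach space
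$$B=\{u\in V_{R'}\mid\xi u\in V_R\ \text{ and }\ (\gamma_j-1)u\in V_R\ \text{ for all }j\},$$
equipped with the graph norm. By \ref{almost} we have $B\subset V_{R_1}$. This inclusion is continuous by the closed graph theorem. Thus $u_i\to0$ in $V_{R_1}$, which means that $\tau[o_v]\in Q_{R_1}$.

Since $\tau$ is an automorphism of $Q_{R_1}$, we get $[o_v]\in Q_{R_1}$. Hence $o_v\in A\hot V_{R_1}$, and $v=o_v(0)$ lies in $V_{R_1}$. \qed

\subsection{The sheaf on the character variety}

\begin{para}\label{character}
Let $\widehat T$ be the rigid space over $K$ of locally $L$-analytic characters of $T$. It is a finite \'etale covering of $\widehat T_k$, which becomes an open disc over $\Cp$. It is quasi-Stein, and $D_L(T,K)=\cO(\widehat T)$; see \cite{ST1} and \cite[sec. 6.4]{Em}. Coadmissible modules are therefore the global sections of coherent sheaves on the smooth curve $\widehat T$.

The function $\xi$ on $\widehat T$ has simple zeros, located at the characters of finite order. There are finitely many connected components. Each maps onto $\widehat T_k$, so each contains infinitely many characters of finite order.

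The center $L^\times$ acts on $\cO(\Sigma)_\rho$ by a character $\omega$. Let $\widehat T_\omega\subset\widehat T$ be the open and closed subspace of characters extending $\omega$, and put $D_\omega=\cO(\widehat T_\omega)$.
\end{para}

\begin{lemma}\label{projective}
The global sections of a torsion-free coherent sheaf $\cM$ on $\widehat T$ form a finitely generated projective module.
\end{lemma}

\Pf We recall the standard argument. On a connected component, $\cM$ is locally free of some rank $d$. Choose $d$ sections which form a basis of one fiber. The quotient of $\cM$ by their span has discrete support, and each of its stalks has $d$ generators. It is therefore generated by $d$ global sections, and these lift to $\cM$ by Theorem B. The resulting surjection $\cO^{2d}\to\cM$ splits, again by Theorem B. \qed

\begin{thm}\label{rank}
(i) The $D_L(T,K)$-module $\cO(\Sigma)$ is the direct sum of the finite-dimensional module $H^0_\dR(\Sigma)$ and a finitely generated projective module.

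(ii) If $\rho$ is cuspidal, then $\cO(\Sigma)_\rho$ and $\Omega^1(\Sigma)_\rho$ are projective $D_\omega$-modules of constant rank two. They are free if $L=\Qp$.

(iii) If $\rho$ is cuspidal, then $d\,\cO(\Sigma)_\rho=I_\rho\cdot\Omega^1(\Sigma)_\rho$. Here $I_\rho\subset D_\omega$ is the ideal of functions vanishing at all $\chi$ for which $\chi^{-1}$ occurs in $\pi_\rho\otimes_K\Cp$.
\end{thm}

\Pf (i) Let $\cM$ be the coherent sheaf provided by \ref{Tadm}. Its torsion subsheaf is a sum of skyscraper sheaves. Each of them corresponds to a finite-dimensional $\xi$-stable subspace of $\cO(\Sigma)$. We claim that $\xi$ is zero on every such subspace. For this we may enlarge $K$.

Suppose that $\xi\phi=2\delta\nu\phi$ with $\nu\in K$, and that $\phi\neq0$ on some connected component of $\Sigma$. This component maps onto $\cH$. At a point above $w=0$, the function $w$ is a local coordinate, so $\nu$ is the order of vanishing of $\phi$ there. At a point above $w=\infty$, the order of vanishing is $-\nu$. Hence $\nu=0$. Next, if $\xi^2\phi=0$, then $\xi\phi$ is locally constant and vanishes on $S$, so $\xi\phi=0$. This proves the claim.

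The torsion subsheaf thus corresponds to $H^0_\dR(\Sigma)$. The quotient is projective by \ref{projective}, so the extension splits.

(ii) By (i) and \ref{inputs}(a), the sheaf $\cM_\rho$ is locally free on $\widehat T_\omega$. Let $\chi\in\widehat T_\omega$ have finite order. After a finite extension of $K$, the dual of the fiber at $\chi$ is the $\chi^{-1}$-eigenspace in $(\cO(\Sigma)_\rho)'$. This eigenspace is killed by $\xi$. By (\ref{kernel}), its dimension is the sum of the multiplicities of $\chi^{-1}$ in $(\cO(S)_\rho)'$ and in $\pi_\rho$. By \ref{inputs}, this sum is $0+2$ for all but finitely many $\chi$. By \ref{character}, the rank is therefore two on every component.

By (\ref{contraction}), $\Omega^1(\Sigma)_\rho$ is a closed submodule of finite codimension in $\cO(\Sigma)_\rho$. So it is projective of rank two as well. If $L=\Qp$, the components of $\widehat T$ are open discs over finite extensions of $K$. Vector bundles on such discs are free \cite{La}.

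(iii) The cokernel $H^1_\dR(\Sigma)_\rho$ of $d$ is killed by $\xi$. Its stalk at $\chi$ is therefore a vector space over the residue field. By \ref{inputs}, this space has dimension two if $\chi^{-1}$ occurs in $\pi_\rho\otimes_K\Cp$, and is zero otherwise. In the first case, the image of $d$ in the stalk of $\Omega^1(\Sigma)_\rho$ is the maximal ideal times that stalk. In the second case it is the whole stalk. As $\Omega^1(\Sigma)_\rho$ is finitely generated projective, taking global sections gives the assertion. \qed

\begin{rem}
Let $\rho$ be cuspidal. By (ii), every locally $L$-analytic character of $E^\times$ extending $\omega^{-1}$ has a two-dimensional eigenspace in $(\cO(\Sigma)_\rho)'$, over its field of values. The finitely many exceptions in the smooth theory show up only in the ideal $I_\rho$. By \ref{projective}, every closed submodule between $d\,\cO(\Sigma)_\rho$ and $\Omega^1(\Sigma)_\rho$ is also projective of rank two.
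\end{rem}

\section{Coadmissibility over compact subgroups}\label{main}

\subsection{Main result: the orbit criterion}

We return to arbitrary $n\ge2$.

\begin{thm}\label{mainthm}
Let $H\subset\GL_n(L)$ be a compact subgroup, let $m\ge0$, and let $\cE\neq0$ be a homogeneous bundle. Put $M=H^0(\Sigma_m,f^*\cE)$.

(i) $M$ is coadmissible over $D(H,K)$ if and only if $H$ is transversal and $M$ is coadmissible over $D(G_0,K)$.

(ii) Let $n=2$. Then $M$ is coadmissible over $D(H,K)$ if and only if all orbits of $H$ on $\bbP^1(L)$ are open. The same holds for $M_\rho$, for each irreducible representation $\rho$ of $\Gamma$.

(iii) Let $n=2$, and let $H$ be locally $L$-analytic. The condition in (ii) holds if and only if $\frh$ contains a matrix with irreducible characteristic polynomial. In that case $\cO(\Sigma_m)$ is finitely generated over $D_L(H,K)$.

(iv) For every $n$, the module $\cE(\cH)$ is coadmissible over $D(H,K)$ if and only if $H$ is transversal.
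\end{thm}

\Pf (i) Sufficiency is \ref{GtoH}. Conversely, suppose that $f_*f^*\cE$ is $H$-admissible. It is then $G_0$-admissible by \ref{formal}(i). Its direct summand $\cE$ is $H$-admissible, and by \ref{formal}(ii) so is $\Omega^{n-1}_\cH$. The dual of $\Omega^{n-1}(\cH)$ contains the dual of $H^{n-1}_\dR(\cH)$, which is the Steinberg representation \cite{SS,ST2}. By \ref{formal}(i) and \ref{smooth}, $H$ is transversal.

(ii) By \ref{Tadm} and \ref{formal}, the bundle $f_*f^*\cE$ is $G_0$-admissible. So the assertion for $M$ follows from (i). Sufficiency passes to the direct summand $M_\rho$. Conversely, if $M_\rho$ is coadmissible over $D(H,K)$, then so is $\Omega^1(\Sigma_m)_\rho$, by \ref{formal}(ii). Its dual contains $\pi_\rho$. Hence $H$ is transversal by \ref{formal}(i), \ref{inputs}(a) and \ref{smooth}.

(iii) The first assertion follows from \ref{list}. Let $X\in\frh\cap\frg_0$ have irreducible characteristic polynomial. After scaling, we can write $X=\delta+z$ with $\delta\in\frg_0$ of trace zero and $z\in\fro$. Take $E=L[X]$. For large $k$, the subgroup $\exp(p^k\fro X)$ of $H$ acts on $\Sigma_m$ in the same way as $T_k$. Since $D_L(T,K)$ is finite over $D_L(T_k,K)$, finite generation follows from \ref{rank}(i).

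(iv) The bundle $\cE$ is $G_0$-admissible. Indeed, the dual of $\cE(\cH)$ has a finite filtration with admissible graded pieces, by the work of Schneider--Teitelbaum and Orlik; see \cite{ST2}, \cite{Or} and \cite[sec. 7]{OS}. Since $\Sigma_0$ is a disjoint union of copies of $\cH$, each stable under every compact subgroup of $G$, we conclude by (i). \qed

\begin{rem}
Proposition \ref{list} makes the theorem explicit.

For $n=2$, coadmissibility holds over the norm one groups $E^1$ and $\SL_1(\Delta)$, with $\Delta$ as in \ref{list}(c). It fails over every compact subgroup of a Borel subgroup. It also fails over $\GL_2(\Zp)$ when $L\neq\Qp$.

For $n=3$ and $n=4$, the space $\cO(\cH)$ is coadmissible over the special orthogonal group of an anisotropic form.

For $n\ge5$ and any $m$, the space $\cO(\Sigma_m)$ can be coadmissible over $D(H,K)$ only if $H$ contains an open subgroup of $\SL_n(L)$.
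\end{rem}

\end{document}
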